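\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Sharp Runge approximation for weakly viscous waves]{Sharp space--time Runge approximation for weakly viscous nonlocal waves and identification of general damping laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
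We consider the operator $\dt^2+(-\Delta)^r\dt+(-\Delta)^s+q$, $0\le r<s$, on a bounded domain in $\R^n$, with controls in an exterior open set. We prove that space--time Runge approximation holds if and only if $r$ and $s$ are not both integers. This removes the nonresonance, dimension and smallness assumptions from a theorem of Zimmermann, and includes orders for which the entanglement principle is false. We also classify the orders for which approximation holds in the full energy norm. For odd $n$ and $s-r=1/2$ a minimal time appears in that norm, caused by a classical wave equation with speed $|\cot\pi r|$. We compute this time for all domains with at most one cavity. As an application, partial exterior measurements determine a nonlinearity $g(x,t,u,\dt u)$ with no growth restriction in the velocity. In particular, they determine the damping $a|\dt u|^{p-2}\dt u$ for every $p>1$ and every nonnegative $a\in L^1$. One measurement suffices if $a$ is continuous and $p$ is known.
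\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of a nonlocal wave equation that are driven from a small exterior set can approximate arbitrary interior motions. This Runge property underlies most uniqueness results for the associated inverse problems, and its usefulness depends on the topology in which it holds. Zimmermann \cite{Z2} recently proved it for weakly viscous waves in a norm that controls the velocity, for small potentials and under arithmetic conditions on the orders. In this article we find the exact range of validity of that theorem, and we extend it to stronger norms and to nonlinear equations.

Throughout, $\Omega\subset\R^n$, $n\ge1$, is a bounded Lipschitz domain, $\Omega_e=\R^n\setminus\overline\Omega$, $T>0$, and $0\le r<s<\infty$. The sets $W,W_1,W_2\subset\Omega_e$ are nonempty and open, and $B_T=B\times(0,T)$ for $B\subset\R^n$. Data and solutions are real-valued; the linear results extend to complex data by linearity. We put
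\[
A_\rho=(-\Delta)^\rho,\qquad P=A_r\dt+A_s,\qquad L=\dt^2+P,
\]
where $A_\rho$ has the symbol $|\xi|^{2\rho}$, and we study
\begin{equation}\label{eq:lin}
\begin{cases}
(L+q)u=0&\text{in }\Omega_T,\\
u=\varphi&\text{in }(\Omega_e)_T,\\
u(0)=\dt u(0)=0&\text{in }\Omega.
\end{cases}
\end{equation}
Exterior data $\varphi$ are restrictions to $t\le T$ of functions in $C_c^\infty(\Omega_e\times\R)$ that vanish for $t<0$.

\subsection{Weakly viscous waves and their energy spaces}

Let $V_\rho=\widetilde H^\rho(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^\rho(\R^n)$, and let $H=V_0=L^2(\Omega)$. We abbreviate $L^p(0,T;Z)$ to $L^pZ$, and likewise for Sobolev spaces. Set $X=L^2V_s\cap H^1V_r$ and
\begin{align*}
X_0&=\{u\in X:u(0)=0\},\\
Y_0&=X_0\cap C([0,T];V_s),\\
\E_0&=\{u\in Y_0\cap C^1([0,T];H):\dt u(0)=0\}.
\end{align*}
Thus $\E_0\hookrightarrow Y_0\hookrightarrow X_0$. The space $X_0$ is called $X^1_{s,r,0}(\Omega_T)$ in \cite{Z2}. The space $\E_0$ carries the full energy norm
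\[
\|u\|_{\E}=\|u\|_{L^\infty V_s}+\|\dt u\|_{L^\infty H}+\|\dt u\|_{L^2V_r}.
\]

We denote by $\mathcal M_s$ the class of measurable $q\colon\Omega_T\to\R$ for which there is $m_q\in L^1(0,T)$ with
\[
\|q(t)w\|_H\le m_q(t)\|w\|_{V_s}\qquad\text{for a.e. }t\text{ and all }w\in V_s .
\]
By Sobolev embedding, $\mathcal M_s$ contains $L^1(0,T;L^m(\Omega))$ for $m\ge\max\{2,n/s\}$, with $m>2$ if $2s=n$. In particular, it contains the potential class of \cite{Z1,Z2}.

\subsection{Main results}

For an open set $B$, let $\D(B)$ consist of the restrictions to $t\le T$ of functions in $C_c^\infty(B\times(0,\infty))$. With $u_\varphi$ the solution of \eqref{eq:lin}, define
\[
\mathscr R_W=\{u_\varphi-\varphi:\varphi\in C_c^\infty(W_T)\},\qquad
\mathscr R_W^+=\{u_\varphi-\varphi:\varphi\in\D(W)\}.
\]
The first is the Runge set of \cite{Z2}. In the second, the control need not be switched off before time $T$.

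\begin{theorem}[Space--time Runge approximation for all orders]\label{thm:runge}
Let $q\in\mathcal M_s$. The following are equivalent:
\begin{enumerate}[(a)]
\item $r$ and $s$ are not both integers;
\item $\mathscr R_W$ is dense in $X_0$;
\item $\mathscr R_W$ is dense in $Y_0$;
\item $\mathscr R_W^+$ is dense in $\E_0$.
\end{enumerate}
\end{theorem}

It remains to ask whether $\mathscr R_W$ itself is dense in $\E_0$. We call the orders \emph{resonant} if
\[
n\text{ is odd},\qquad s=r+\tfrac12,\qquad 2r\notin\N_0 .
\]
Let $\U$ be the union of the components of $\Omega_e$ that meet $W$. For $n\ge3$, let $\U_\infty$ be the unbounded component of $\Omega_e$, and call the other components \emph{cavities}. Consider the shells $\{y:R_1<|y-z|<R_2\}$ such that $W\subset B(z,R_1)$. Let $\ell^-$ be the supremum of $R_2-R_1$ over those shells that lie in $\Omega$, and let $\ell^+$ be the supremum over those that are disjoint from $\U\cup\U_\infty$, with $\sup\emptyset=0$. For $n=1$, put $\ell^\pm=|\Omega|$ if $W$ lies on one side of the interval $\Omega$, and $\ell^\pm=0$ otherwise.

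\begin{theorem}[Runge approximation in the full energy norm]\label{thm:end}
Let $q\in\mathcal M_s$.
\begin{enumerate}[(i)]
\item If $s\in\N$, then $\mathscr R_W$ is not dense in $\E_0$.
\item If $s\notin\N$ and the orders are not resonant, then $\mathscr R_W$ is dense in $\E_0$.
\item For resonant orders, $\mathscr R_W$ is dense in $\E_0$ if $|\cot\pi r|\,T\ge\ell^+$, and it is not dense if $|\cot\pi r|\,T<\ell^-$.
\end{enumerate}
\end{theorem}

If $W$ meets $\U_\infty$, then $\ell^\pm=0$. If $W$ meets every cavity, then $\ell^-=\ell^+$, because $\Omega$ is the interior of $\overline\Omega$. Hence (iii) is a necessary and sufficient condition for every $W$ when $n=1$ or $\Omega$ has at most one cavity. For example, if $n\ge3$, $\Omega=\{R_1<|x|<R_2\}$ and $W$ lies in the cavity, then density holds exactly when $T\ge(R_2-R_1)|\tan\pi r|$. We do not determine the critical time when $\ell^-<\ell^+$.

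The inverse problem concerns
\begin{equation}\label{eq:nl}
\begin{cases}
Lu+g(x,t,u,\dt u)=0&\text{in }\Omega_T,\\
u=\varphi&\text{in }(\Omega_e)_T,\\
u(0)=\dt u(0)=0&\text{in }\Omega.
\end{cases}
\end{equation}
Let $\mathcal G$ be the class of functions $g(x,t,\sigma,\tau)$, measurable in $(x,t)\in\Omega_T$ and continuous in $(\sigma,\tau)\in\R^2$, such that for some $0\le Q\in\mathcal M_s$ and $C_g\ge0$:
\begin{enumerate}
\item[(G1)] $|g(x,t,\sigma,\tau)-g(x,t,\sigma',\tau)|\le Q(x,t)|\sigma-\sigma'|$;
\item[(G2)] $\tau\mapsto g(x,t,\sigma,\tau)+C_g\tau$ is nondecreasing;
\item[(G3)] $g(x,t,0,0)=0$, and $g(\cdot,\cdot,0,\tau)\in L^1(\Omega_T)$ for each $\tau\in\R$.
\end{enumerate}
Examples are $q\sigma+a|\tau|^{p-2}\tau$ and $q\sigma+a\sinh\tau$, where $q\in\mathcal M_s$, $0\le a\in L^1(\Omega_T)$ and $p>1$. By a solution of \eqref{eq:nl} we mean a weak solution that satisfies the energy inequality (Definition~\ref{def:sol}). We prove that solutions always exist when $r>0$, which is the setting of the nonlinear theory in \cite{Z2}. For $r=0$ the results below apply whenever solutions exist. We neither claim nor need that solutions are unique. We say that $g_1$ and $g_2$ \emph{give the same measurement at $\varphi$} if there are solutions $u_j$ of \eqref{eq:nl} with $g=g_j$ such that
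\[
Pu_1=Pu_2\quad\text{in }(W_2)_T .
\]
When solutions are unique, this is equality of the partial Dirichlet-to-Neumann maps at $\varphi$.

\begin{theorem}[Recovery of a general nonlinearity]\label{thm:inv}
Suppose that $r$ and $s$ are not both integers. If $g_1,g_2\in\mathcal G$ give the same measurement at every $\varphi\in C_c^\infty((W_1)_T)$, then $g_1(x,t,\cdot,\cdot)=g_2(x,t,\cdot,\cdot)$ on $\R^2$ for a.e. $(x,t)\in\Omega_T$.
\end{theorem}

The hypothesis on the orders is necessary, since for integer $r,s$ the function $u=\varphi$ solves \eqref{eq:nl} for every $g$. Power laws require much less data.

\begin{theorem}[Recovery of power damping from few measurements]\label{thm:power}
Suppose that $r$ and $s$ are not both integers. Let $g_j=a_j(x,t)|\tau|^{p_j-2}\tau$ with $0\le a_j\in L^1(\Omega_T)$. Each of the following conditions implies that $a_1=a_2$ a.e., and that $p_1=p_2$ unless the coefficients vanish.
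\begin{enumerate}[(i)]
\item We have $p_1,p_2>2$, and for every $\varphi\in C_c^\infty((W_1)_T)$ the measurements at $\delta_k\varphi$ are the same for some sequence $\delta_k\downarrow0$.
\item We have $p_1,p_2>2$, and the measurements at $\delta_k\varphi_*$ are the same for some sequence $\delta_k\downarrow0$. Here $\varphi_*$ is one datum, supported in $W_1\times[0,T]$ and constructed in Section~\ref{sec:power} independently of $a_j$ and $p_j$.
\item We have $p_1=p_2>1$, $a_1-a_2$ is continuous, and the measurement at one datum $\eta(t)\psi(x)$ is the same, where $0\ne\psi\in C_c^\infty(W_1)$ and $\eta$ is not affine on any subinterval of $(0,T)$.
\end{enumerate}
\end{theorem}

In (iii) one may take $\eta(t)=e^{-1/t}$.

\subsection{Relation to inverse problems for nonlocal waves}

The use of Runge approximation in nonlocal inverse problems goes back to Ghosh, Salo and Uhlmann \cite{GSU}. For nonlocal wave equations, see \cite{KLW,LTZ,Z0}, and see \cite{WZ} for exterior controllability when $r=s$. The closest results are those of Zimmermann \cite{Z1,Z2}. They assume either that exactly one of $r,s$ is an integer, or that neither is and
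\begin{equation}\label{eq:old}
n\ge2,\qquad s-r\notin\N\ \ (n\text{ even}),\qquad s-r\notin\tfrac12\N\ \ (n\text{ odd}).
\end{equation}
For these orders, \cite{Z1} proves density in $L^2V_r$ and recovers a linear potential. For the same orders and small $q$, \cite[Theorem~1.2]{Z2} proves density in $X_0$. The inverse result \cite[Theorem~1.3]{Z2} is the case of Theorem~\ref{thm:power}(i) with these orders, $r>0$, bounded $a_j$, and $2<p_1=p_2\le2+4r/n$. We also remove the smallness assumption from the very weak theory of \cite[Theorem~1.1]{Z2}; see Theorem~\ref{thm:vw}. A theory without smallness for damped equations with sources in $L^2V_s'$ is announced in \cite[Section~3]{Z2}.

Condition \eqref{eq:old} comes from the entanglement principle of Feizmohammadi and Lin \cite{FL}, which originates in \cite{FKU}. It separates $A_r\dt v$ from $A_sv$ at a fixed time. Lin and Liu \cite{LL} showed that for $n\ge2$ the half-integer restriction can be dropped if the observation set meets the unbounded component of the complement of the supports. Using outgoing waves, they also showed that it cannot be dropped in general. Thus Theorem~\ref{thm:runge} cannot be obtained by separating the two terms at a fixed time. We take from \cite{FKU,FL} the idea of interpolating from the integers and inspecting poles of Gamma factors, and our identity \eqref{eq:shift} is a Mellin counterpart of the resolvent identity in \cite{LL}. The new step is to treat this identity as an evolution equation. Each integration in time then moves the poles to the left by $s-r$, so that no pole can exist.

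We also use the following ideas from earlier work. Density of the range of the exterior-to-interior operator, and recovery from one measurement, appear for elliptic equations in \cite{GRSU}. As in \cite{Z1}, we first show that equal measurements give equal solutions. The stationary modes for $s\in\N$, and the concentrated test functions that detect them, appear in \cite{Z2}. Lemma~\ref{lem:support} is related to Kuckert's use of the wave equation to locate observables in quantum field theory \cite{Ku}.

\subsection{Organization of the article}

Section~\ref{sec:forward} contains the linear theory, and Section~\ref{sec:ucp} proves unique continuation for $P$. Theorems~\ref{thm:runge} and~\ref{thm:end} are proved in Section~\ref{sec:runge}, and Theorems~\ref{thm:inv} and~\ref{thm:power} in Section~\ref{sec:inverse}. Appendix~\ref{sec:app} contains a support theorem that is needed only for Theorem~\ref{thm:end}(iii).

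\section{Forward theory and transposition}\label{sec:forward}

Functions on $(0,T)$ are extended by zero to $t<0$. An equation with zero initial data is understood in distributions on $\Omega\times(-\infty,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^n)$, and
\[
\HH_u(t)=\tfrac12\|\dt u(t)\|^2+\tfrac12\|A_{s/2}u(t)\|^2+\int_0^t\|A_{r/2}\dt u\|^2 .
\]
By the fractional Poincar\'e inequality, $\|u\|_\E^2$ is comparable to $\operatorname{ess\,sup}\HH_u$.

\subsection{Energy spaces and weak solutions}

\begin{lemma}\label{lem:dense}
The space $\D(\Omega)$ is dense in each of $X_0$, $Y_0$ and $\E_0$.
\end{lemma}

\begin{proof}
Convolve the zero extension of $u$ in time with a mollifier supported in $(\eps,2\eps)$. By the initial conditions, the result converges to $u$ in the respective norm. It vanishes near $t=0$ and is smooth up to time $T+\eps$ with values in $V_s$. Now apply the $V_s$-orthogonal projections onto increasing finite-dimensional subspaces of $C_c^\infty(\Omega)$ whose union is dense. The projected functions lie in $\D(\Omega)$ and converge in $C^1([0,T];V_s)$.
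\end{proof}

\begin{proposition}\label{prop:lin}
Let $q\in\mathcal M_s$ and $\mathcal F=L^1H+L^2V_r'$. For $f\in\mathcal F$, the equation $(L+q)u=f$ has a unique solution $u=S_qf\in\E_0$, and $S_q\colon\mathcal F\to\E_0$ is bounded. If $q=0$, the solution with zero initial data is unique in $L^2V_s$.
\end{proposition}

\begin{proof}
Let $q=0$ and $f\in\D(\Omega)$. The Galerkin approximations vanish near $t=0$, and each of their time derivatives satisfies the energy estimate with the corresponding derivative of $f$. We obtain a solution $u\in C^\infty([0,T];V_s)$ vanishing near $0$. Testing with $\dt u$ gives $\HH_u(t)=\int_0^t(f,\dt u)$. Hence $\|u\|_{\E(0,t)}\le C\|f\|_{\mathcal F(0,t)}$ for $t\le T$, and $S_0$ extends to $\mathcal F$ by density. If $u\in L^2V_s$ solves the homogeneous problem, then so do its time mollifications from Lemma~\ref{lem:dense}. They vanish by the energy identity, so $u=0$.

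For general $q$, put $Ju=S_0(qu)$. Then
\[
\|Ju\|_{\E(0,t)}\le C\int_0^tm_q(\theta)\|u\|_{\E(0,\theta)}\,d\theta,
\]
so $\|J^j\|\le(C\|m_q\|_{L^1})^j/j!$. Thus $1+J$ is invertible on $\E_0$, and $S_q=(1+J)^{-1}S_0$.
\end{proof}

Since $\varphi$ vanishes in $\Omega_T$, the solution of \eqref{eq:lin} is given by
\begin{equation}\label{eq:lift}
u_\varphi-\varphi=-S_q(P\varphi|_{\Omega_T}).
\end{equation}

\subsection{Very weak solutions}

For $h\in\mathcal F$, let $v_h$ solve $(\dt^2-A_r\dt+A_s+q)v_h=h$ in $\Omega_T$ with zero exterior and terminal data. It is obtained from Proposition~\ref{prop:lin} by time reversal. The identity below is the definition in \cite{Z2} of a very weak solution of $(L+q)u=f$ with initial data $(u_0,u_1)$.

\begin{theorem}[Very weak solutions without smallness]\label{thm:vw}
Let $q\in\mathcal M_s$, $u_0\in V_{\max\{2r-s,0\}}$, $u_1\in V_s'$ and $f\in X'$. There is a unique $u\in L^\infty H\cap L^2V_r$ such that
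\[
\int_0^T\langle h,u\rangle\,dt=\langle f,v_h\rangle-(u_0,\dt v_h(0))+\langle u_1+A_ru_0,v_h(0)\rangle
\]
for all $h\in L^2V_r'$. It depends continuously on the data.
\end{theorem}

\begin{proof}
We have $A_ru_0\in H^{-s}(\R^n)$. By Proposition~\ref{prop:lin}, the right-hand side is bounded by $C\|h\|_{\mathcal F}$ times the norm of the data. As a functional on $L^2V_r'$, it is represented by a unique $u\in L^2V_r$. For $h\in L^2H$ we may use $\|h\|_{\mathcal F}\le\|h\|_{L^1H}$, which gives the bound in $L^\infty H$.
\end{proof}

\section{Unique continuation for all orders}\label{sec:ucp}

\begin{theorem}\label{thm:ucp}
Suppose that $r$ and $s$ are not both integers. Let $I$ be a bounded open interval, $K\subset\R^n$ compact, and $O\subset\R^n\setminus K$ nonempty and open. Let $v\in L^2(\R^n\times I)$ be supported in $K\times I$, with $Pv=0$ in $O\times I$.
\begin{enumerate}[(a)]
\item If $v=0$ on $\R^n\times I'$ for a nonempty open interval $I'\subset I$, then $v=0$.
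\item If $s\in\N$, then $\dt v=0$.
\item If $s\notin\N$ and the orders are not resonant, then $v=0$.
\item If the orders are resonant and $\kappa=\cot\pi r$, then $v$ extends to a solution of $\dt^2v=\kappa^2\Delta v$ in $\R^{n+1}$. The extension satisfies $\|v(t)\|\le C(1+|t|)$ and vanishes on $O\times(I+\kappa[0,\infty))$.
\end{enumerate}
\end{theorem}

We use two classical facts.
\begin{enumerate}
\item[(C)] If $h$ is holomorphic for $\operatorname{Re}z>0$, vanishes on $\N$, and satisfies $|h(z)|\le C(1+|z|)^Ce^{C\operatorname{Re}z}$, then $h=0$. Indeed, $(1+z)^{-C}e^{-Cz}h(z)$ is bounded and its zeros violate the Blaschke condition.
\item[(H)] Let $Z_1\subset Z_2$ be open convex sets, and suppose that every characteristic hyperplane of a constant coefficient differential operator that meets $Z_2$ also meets $Z_1$. Then a distribution in $Z_2$ that is annihilated by the operator and vanishes in $Z_1$ is zero \cite[Theorem~8.6.8]{Ho}.
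\end{enumerate}

\subsection{A Mellin transform}

For $f\in C_c^\infty(\R^n)$ and $x\notin\supp f$, define
\[
M_f(x,z)=\int\frac{f(y)\,dy}{|x-y|^{n+2z}},\qquad G(z)=4^z\,\Gamma(z+1)\Gamma(z+\tfrac n2),\qquad F_f=GM_f .
\]
The function $M_f(x,\cdot)$ is entire and bounded by $Ce^{C|\operatorname{Re}z|}$. The poles of $F_f(x,\cdot)$ lie in $-\N$ for even $n$, and in $-\frac12\N$ for odd $n$.

\begin{lemma}\label{lem:mellin}
For $\rho\ge0$ we have
\begin{equation}\label{eq:kernel}
F_{\Delta f}(x,z)=F_f(x,z+1),\qquad A_\rho f(x)=-\pi^{-1-n/2}\sin(\pi\rho)F_f(x,\rho).
\end{equation}
If $F_f(x,\cdot)$ has no pole in $-\N$ for all $x$ in a nonempty open subset of $\R^n\setminus\supp f$, then $f=0$.
\end{lemma}

\begin{proof}
The first identity follows from $\Delta|y|^{-n-2z}=4(z+1)(z+\frac n2)|y|^{-n-2z-2}$. The second is trivial for $\rho=0$, and for $0<\rho<1$ it is the singular integral formula for $A_\rho$. It extends to all $\rho$ because $A_{\rho+1}f=-A_\rho\Delta f$.

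Since $G$ has a pole at each negative integer, the last hypothesis gives $M_f(x,-k)=0$ for $k\in\N$. By (C), $M_f(x,\cdot)=0$. In particular, $\int|x-y|^{2k}f(y)\,dy=0$ for all $k\in\N_0$. Summing the exponential series shows that the real-analytic function $f*e^{-|\cdot|^2}$ vanishes on an open set, hence everywhere. Taking Fourier transforms gives $f=0$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $n$ be odd and $\kappa\in\R\setminus\{0\}$. Let $v\in C^\infty(\R^{n+1})$ solve $\dt^2v=\kappa^2\Delta v$ with compactly supported Cauchy data, and let $(x,t)\notin\supp v$. Then $\theta\mapsto(\dt v)(x,t+\theta/\kappa)$ belongs to $C_c^\infty(0,\infty)$, and there is $c_n>0$ with
\begin{equation}\label{eq:out}
\begin{split}
&F_{\dt v(t)}(x,z)+\kappa F_{v(t)}(x,z+\tfrac12)\\
&\qquad=c_n\Gamma(2z+1)\int_0^\infty\theta^{-2z-1}(\dt v)(x,t+\theta/\kappa)\,d\theta .
\end{split}
\end{equation}
\end{lemma}

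\begin{proof}
Let $f\in C_c^\infty(\R^n\setminus\{x\})$, let $m(\theta)$ be its mean over $\partial B(x,\theta)$, and put $C_f(\theta)=(\cos(\theta\sqrt{-\Delta})f)(x)$. Kirchhoff's formula, or d'Alembert's formula if $n=1$, says that $C_f$ is a positive constant times
\[
\theta(\theta^{-1}\partial_\theta)^\nu(\theta^{n-2}m),\qquad \nu=(n-1)/2 .
\]
In particular, $C_f\in C_c^\infty(0,\infty)$. After $\nu$ integrations by parts,
\[
\int_0^\infty\theta^{-2z}(\theta^{-1}\partial_\theta)^\nu(\theta^{n-2}m)\,d\theta
=2^\nu\frac{\Gamma(z+\frac n2)}{\Gamma(z+\frac12)}\int_0^\infty\theta^{-2z-1}m\,d\theta .
\]
The last integral is $M_f(x,z)/|S^{n-1}|$. The duplication formula $\sqrt\pi\,\Gamma(2z+1)=4^z\Gamma(z+\frac12)\Gamma(z+1)$ therefore gives
\[
F_f(x,z)=c_n\Gamma(2z+1)\int_0^\infty\theta^{-2z-1}C_f(\theta)\,d\theta .
\]
One more integration by parts gives the same formula for $F_f(x,z+\frac12)$, with $C_f'$ in place of $C_f$. Finally, the solution formula for the Cauchy problem yields $(\dt v)(x,t+\theta/\kappa)=C_{\dt v(t)}(\theta)+\kappa C'_{v(t)}(\theta)$.
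\end{proof}

\subsection{Proof of Theorem~\ref{thm:ucp}}

Mollification in $(x,t)$ commutes with $P$. It slightly enlarges $K$ and slightly shrinks $O$, $I$ and $I'$. In Steps 1--3 we may therefore assume that $v$ is smooth, and then let the mollification parameter tend to zero. Put $d=s-r>0$. We fix an arbitrary $x\in O$ and omit it from the notation.

\emph{Step 1: An evolution equation for the transform.} For $k\in\N$ we have $P\Delta^kv=\Delta^kPv=0$ in $O\times I$. By \eqref{eq:kernel}, the function
\[
h(z)=\sin(\pi r)M_{\dt v(t)}(r+z)+\sin(\pi s)\frac{G(s+z)}{G(r+z)}M_{v(t)}(s+z)
\]
vanishes on $\N$. The quotient of Gamma factors is holomorphic in $\operatorname{Re}z\ge0$, and it has polynomial growth there by Stirling's formula. By (C), $h=0$. Thus, as meromorphic functions on $\mathbb C$,
\begin{equation}\label{eq:shift}
\sin(\pi r)F_{\dt v(t)}(z)+\sin(\pi s)F_{v(t)}(z+d)=0 .
\end{equation}
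If $r\in\N_0$, then $\sin\pi s\ne0$, and Lemma~\ref{lem:mellin} gives $v=0$. From now on let $r\notin\N_0$, and put $\kappa=\sin\pi s/\sin\pi r$. Then
\begin{equation}\label{eq:evol}
F_{\dt v(t)}(z)=-\kappa F_{v(t)}(z+d).
\end{equation}
If $s\in\N$, then $\kappa=0$, and Lemma~\ref{lem:mellin} proves (b).

\emph{Step 2: Proof of (a).} Choose $t_0\in I'$, and let $\mathcal I$ denote integration in time from $t_0$. Integrating \eqref{eq:evol} gives $F_{v(t)}(z)=-\kappa F_{\mathcal Iv(t)}(z+d)$. Integrating this identity repeatedly, we find
\[
F_{v(t)}(z)=(-\kappa)^jF_{\mathcal I^jv(t)}(z+jd),\qquad j\in\N .
\]
The right-hand side is holomorphic for $\operatorname{Re}z>-jd$. Hence $F_{v(t)}$ is entire, and $v(t)=0$ by Lemma~\ref{lem:mellin}.

\emph{Step 3: Proof of (c).} Now $\kappa\ne0$. Suppose that $2d\notin\N$, or that $n$ is even and $d\notin\N$. For $k\in\N$, the point $-k-d$ is then not a pole of $G$. By \eqref{eq:evol}, $F_{v(t)}$ is regular at $-k$, so $v=0$.

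In the remaining cases $2d\in\N$. Applying \eqref{eq:evol} twice and using \eqref{eq:kernel}, we get $F_{\dt^2v(t)}=\kappa^2F_{\Delta^{2d}v(t)}$. By Lemma~\ref{lem:mellin},
\begin{equation}\label{eq:local}
\dt^2v=\kappa^2\Delta^{2d}v\quad\text{in }\R^n\times I .
\end{equation}
If $2d\ge2$, the only characteristic hyperplanes are $\{t=\text{const}\}$. We apply (H) with $Z_2=\R^n\times I$ and $Z_1=B\times I$, where $B\subset O$ is a ball, and obtain $v=0$. The only case left is $d=\frac12$ with $n$ odd, which is the resonant one.

\emph{Step 4: Proof of (d).} Here $\kappa=\cot\pi r$, and by \eqref{eq:local} the original function $v\in L^2(\R^n\times I)$ solves the wave equation. The spatial Fourier transform shows that its Cauchy data lie in $L^2\times H^{-1}$. This gives the global extension and the growth bound. For each mollification of the extension, \eqref{eq:evol} says that \eqref{eq:out} vanishes for all $z$. Injectivity of the Mellin transform gives $(\dt v)(x,t+\theta/\kappa)=0$ for all $\theta>0$, for $(x,t)$ in the shrunken set $O\times I$. Since $v(x,t)=0$ there, (d) follows in the limit. \qed

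\section{Runge approximation}\label{sec:runge}

\subsection{Density of the exterior sources}

The following statement does not involve the interior equation. For this reason no smallness is needed, and the same statement can be used for nonlinear problems.

\begin{proposition}\label{prop:source}
If $r$ and $s$ are not both integers, then $\{P\varphi|_{\Omega_T}:\varphi\in\D(W)\}$ is dense in $L^2(\Omega_T)$.
\end{proposition}

\begin{proof}
Let $w\in L^2(\Omega_T)$ be orthogonal to this space, and extend it by zero to $\R^{n+1}$. Then $(-A_r\dt+A_s)w=0$ in $W\times(0,\infty)$. Hence $v(t)=w(T-t)$ satisfies $Pv=0$ in $W\times(-1,T)$, and it vanishes for $t<0$. Theorem~\ref{thm:ucp}(a) gives $v=0$.
\end{proof}

\subsection{Runge approximation in $X_0$ and $Y_0$}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For $\psi\in C_c^\infty(\Omega)$ and small $\eps>0$, put
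\[
\chi_\eps(t)=\chi\Big(\frac{t-T}\eps\Big),\qquad \psi_\eps(x,t)=\psi(x)\int_0^t\chi_\eps .
\]
Then $\psi_\eps\in\D(\Omega)$ and $\|\chi_\eps'\|_{L^1}=1$. As $\eps\to0$,
\begin{equation}\label{eq:kick}
\psi_\eps\to0\text{ in }Y_0,\qquad \dt\psi_\eps(T)=\psi,\qquad (L+q)\psi_\eps-\chi_\eps'\psi\to0\text{ in }L^1H .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:runge}]
(a)$\Rightarrow$(d). By \eqref{eq:lift} and Propositions~\ref{prop:lin} and~\ref{prop:source}, the closure of $\mathscr R_W^+$ in $\E_0$ contains $S_q(L^1H)$. This set contains every $\Psi\in\D(\Omega)$, because $(L+q)\Psi|_{\Omega_T}\in L^1H$. Lemma~\ref{lem:dense} gives (d).

(d)$\Rightarrow$(c). By Lemma~\ref{lem:dense}, $\mathscr R_W^+$ is dense in $Y_0$. For $\varphi\in\D(W)$ we have $(1-\chi_\eps)\varphi\in C_c^\infty(W_T)$. It is therefore enough to show that $S_qP(\chi_\eps\varphi)\to0$ in $Y_0$. Put $h=A_r\varphi(T)|_\Omega$. In $L^1H$ we have
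\[
P(\chi_\eps\varphi)=\chi_\eps P\varphi+\chi_\eps'A_r\varphi=\chi_\eps'h+o(1).
\]
For any $\psi\in C_c^\infty(\Omega)$, it follows from \eqref{eq:kick} that
\[
S_qP(\chi_\eps\varphi)=\psi_\eps+S_q(\chi'_\eps(h-\psi))+o(1)\quad\text{in }\E_0 .
\]
Thus $\limsup_{\eps\to0}\|S_qP(\chi_\eps\varphi)\|_{Y_0}\le C\|h-\psi\|_H$, which can be made arbitrarily small.

(c)$\Rightarrow$(b) follows from Lemma~\ref{lem:dense}.

(b)$\Rightarrow$(a). If both orders are integers, then $P$ is local, and \eqref{eq:lift} gives $\mathscr R_W=\{0\}$.
\end{proof}

\subsection{Runge approximation in $\E_0$}

Let
\[
\mathcal N=\{v\in L^2(\Omega_T):Pv=0\text{ in }W_T\},
\]
where $v$ is extended by zero outside $\Omega$.

\begin{lemma}\label{lem:N}
If $\mathcal N=\{0\}$, then $\mathscr R_W$ is dense in $\E_0$. If $\mathcal N$ contains a function $v\in C_c^\infty(\Omega\times[0,T])$ with $v(0)\ne0$, then it is not dense.
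\end{lemma}

\begin{proof}
The functions $w(t)=v(T-t)$, $v\in\mathcal N$, form the orthogonal complement of $\{P\varphi|_{\Omega_T}:\varphi\in C_c^\infty(W_T)\}$. So the first claim follows as in the proof of (a)$\Rightarrow$(d). For the second, define a continuous functional on $\E_0$ by
\[
\Phi(u)=(\dt u(T),w(T))+\int_{\Omega_T}\big[\dt u\,(A_rw-\dt w)+u\,(A_sw+qw)\big].
\]
Testing the equation with $w$ gives $\Phi(S_qf)=\int_{\Omega_T}fw$, so $\Phi$ vanishes on $\mathscr R_W$. On the other hand, \eqref{eq:kick} with $\psi=w(T)$ gives $\Phi(\psi_\eps)\to\|v(0)\|^2\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
If $s\in\N$, then $\mathcal N$ contains every time-independent function in $C_c^\infty(\Omega)$. This proves (i). Part (ii) follows from Theorem~\ref{thm:ucp}(c).

Let the orders be resonant, $\kappa=\cot\pi r$, and $\Theta=|\kappa|T$. Set $t_*=0$ if $\kappa>0$ and $t_*=T$ if $\kappa<0$, and write
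\[
\tilde v(x,\theta)=v(x,t_*+\theta/\kappa).
\]
The interval $0<t<T$ corresponds to $0<\theta<\Theta$.

\emph{Density for $\Theta\ge\ell^+$.} Let $v\in\mathcal N$. After mollification in time, $Pv(\cdot,t)$ is real-analytic in $\Omega_e$, by the kernel formula in \eqref{eq:kernel}. Hence $Pv=0$ in $\U\times(0,T)$. By Theorem~\ref{thm:ucp}(d), $\tilde v$ extends to a global solution of the wave equation with speed one, and
\[
\tilde v=0\quad\text{on }\U\times(0,\infty)\text{ and on }\Omega_e\times(0,\Theta).
\]
For $n\ge3$, the definition of $\ell^+$ gives $\dist(z,\U_\infty)-\sup_{x\in\U}|z-x|\le\Theta$ for all $z$. Lemma~\ref{lem:support} then yields $v=0$.

For $n=1$, let $\Omega=(x_-,x_+)$. By reflection we may assume that $(-\infty,x_-)\subset\U$. The distribution $(\partial_\theta+\partial_x)\tilde v$ depends only on $x+\theta$, and it vanishes for $x<x_-$, $\theta>0$. So it is zero, and $\tilde v=h(x-\theta)$ with $h\in L^2(\R)$. The function $h$ vanishes on $(-\infty,x_-)$ and on $(x_+-\Theta,\infty)$, so $h=0$ if $\Theta\ge|\Omega|$. If $\U$ also contains $(x_+,\infty)$, then $h=0$ for every $\Theta$.

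\emph{Failure for $\Theta<\ell^-$.} We construct a smooth global wave $\tilde v$ that vanishes on $W\times(0,\infty)$ and, for each $\theta\in[0,\Theta]$, is nonzero and supported in a fixed compact subset of $\Omega$. Given such a wave, \eqref{eq:out} at $z=r$ and \eqref{eq:kernel} show that $Pv=0$ in $W_T$, and Lemma~\ref{lem:N} applies.

For $n=1$, take $h(x-\theta)$ with $0\ne h\in C_c^\infty(x_-,x_+-\Theta)$. For $n\ge3$, choose a shell in the definition of $\ell^-$ and $\eps>0$ with $R_2-R_1>\Theta+3\eps$. Let $\tilde v$ have the Cauchy data $(0,\psi)$ at time $-R_1-2\eps$, where $\psi\in C_c^\infty(B(z,\eps))$ and $\int\psi=1$. By the strong Huygens principle, for $\theta\ge0$ it is supported in
\[
R_1+\eps+\theta\le|y-z|\le R_1+3\eps+\theta .
\]
It is nonzero at each such time because $\int\tilde v(y,\theta)\,dy=\theta+R_1+2\eps$.
\end{proof}

\section{An inverse problem for general nonlinear damping}\label{sec:inverse}

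\subsection{Nonlinear forward theory}

Let $g\in\mathcal G$. We omit the arguments $(x,t)$ and write $g[U]=g(U,\dt U)$. Put $\gamma(\tau)=g(0,\tau)+C_g\tau$. This function is nondecreasing, $\gamma(0)=0$, and
\begin{equation}\label{eq:split}
g(\sigma,\tau)=\gamma(\tau)+b(\sigma,\tau),\qquad |b(\sigma,\tau)|\le Q|\sigma|+C_g|\tau| .
\end{equation}

\begin{definition}\label{def:sol}
Put $f=-P\varphi|_{\Omega_T}$. A function $u=\varphi+U$ is a solution of \eqref{eq:nl} if $U\in X_0$, $\|U\|_\E<\infty$, both $g[U]$ and $g[U]\dt U$ belong to $L^1(\Omega_T)$, the equation $LU+g[U]=f$ holds in distributions on $\Omega\times(-\infty,T)$, and
\begin{equation}\label{eq:energy}
\HH_U(t)\le\int_{\Omega_t}(f-g[U])\dt U\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{definition}

The solutions in \cite[Section~5]{Z2} have these properties. The next proof uses the uniform integrability argument of Strauss \cite{St}.

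\begin{proposition}\label{prop:exist}
If $r>0$, then \eqref{eq:nl} has a solution for every $g\in\mathcal G$ and every exterior datum.
\end{proposition}

\begin{proof}
Fix $N>\max\{s,n/2\}$ and an $H$-orthonormal sequence $(e_j)\subset C_c^\infty(\Omega)$ whose span is dense in $V_N$. By \eqref{eq:split} and (G3), the Galerkin system on $\operatorname{span}\{e_1,\dots,e_k\}$ satisfies the Carath\'eodory conditions. It has a local solution $U_k$ with zero initial data, for which \eqref{eq:energy} is an equality. Since $\gamma(\tau)\tau\ge0$, Gronwall's inequality gives existence on $[0,T]$ and
\[
\|U_k\|_\E+\int_{\Omega_T}\gamma(\dt U_k)\dt U_k\le C,\qquad \|b[U_k](t)\|_H\le C(1+m_Q(t)).
\]
For every $R>0$ we have $|\gamma(\tau)|\le|\gamma(R)|+|\gamma(-R)|+\gamma(\tau)\tau/R$. Hence the sequence $g[U_k]$ is bounded in $L^1(\Omega_T)$ and uniformly integrable.

For fixed $j$, the equation bounds $(\dt U_k,e_j)$ in $W^{1,1}(0,T)$, so this sequence is precompact in $L^2(0,T)$. Since $r>0$, the embedding $V_r\hookrightarrow H$ is compact. The tails of the expansions of $\dt U_k$ in the basis $(e_j)$ are therefore uniformly small in $L^2H$. Along a subsequence, $(U_k,\dt U_k)\to(U,\dt U)$ in $L^2(\Omega_T)^2$, almost everywhere, and in $H^2=H\times H$ for a.e. $t$. We may also assume weak-$*$ convergence in the energy spaces.

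By Vitali's theorem, $g[U_k]\to g[U]$ in $L^1(\Omega_T)$. The limit satisfies the equation tested with each $e_j$. Since $V_N\hookrightarrow V_s\cap L^\infty$, it satisfies the equation in distributions. For a.e. $t$, the sequence $b[U_k](t)$ is bounded in $H$ and converges a.e., so it converges weakly to $b[U](t)$. Dominated convergence in time gives $\int_{\Omega_t}b[U_k]\dt U_k\to\int_{\Omega_t}b[U]\dt U$. Fatou's lemma for $\gamma(\dt U_k)\dt U_k$ and weak lower semicontinuity of $\HH$ now give $g[U]\dt U\in L^1$ and \eqref{eq:energy}.
\end{proof}

\subsection{Nonlinear Runge approximation}

\begin{theorem}\label{thm:nlrunge}
Suppose that $r$ and $s$ are not both integers. Let $g\in\mathcal G$, $\Psi\in\E_0$ and $\eps>0$. There is $\varphi\in\D(W)$ such that every solution $u$ of \eqref{eq:nl} satisfies $\|u-\varphi-\Psi\|_\E<\eps$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dense}, we may assume that $\Psi\in\D(\Omega)$.

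\emph{Step 1: Relative energy.} Let $\varphi+U$ be a solution, and put $w=U-\Psi$. Test the equation with $\eta(t)\dt\Psi$, where $\eta\in C_c^\infty(0,T)$. This shows that, in distributions,
\[
\frac d{dt}\big[(\dt U,\dt\Psi)+(U,A_s\Psi)\big]+2(\dt U,A_r\dt\Psi)
=\int_\Omega\big[(f-g[U])\dt\Psi+L\Psi\,\dt U\big].
\]
The bracket on the left vanishes near $t=0$. We integrate this identity and subtract it from the sum of \eqref{eq:energy} and $\HH_\Psi(t)=\int_{\Omega_t}L\Psi\,\dt\Psi$. The result is
\begin{equation}\label{eq:rel}
\HH_w(t)\le\int_{\Omega_t}(f-L\Psi-g[U])\dt w\qquad\text{for a.e. }t .
\end{equation}

\emph{Step 2: Choice of the control.} The function $g[\Psi]$ is only known to be integrable, so we truncate it. Let $E_k=\{|g[\Psi]|>k\}$. These sets decrease to a null set. By Proposition~\ref{prop:source}, there are $\varphi_k\in\D(W)$ with
\[
-P\varphi_k=L\Psi+\mathbf 1_{E_k^c}\,g[\Psi]+h_k\ \text{ in }\Omega_T,\qquad\|h_k\|_{L^2(\Omega_T)}\le1/k .
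\]
Let $\varphi_k+U$ be any solution for this datum. Outside $E_k$ we use the following consequence of (G1) and (G2):
\[
(g[\Psi]-g[U])\dt w\le(Q|w|+C_g|\dt w|)|\dt w| .
\]
On $E_k$ we use $-\gamma(\tau)(\tau-\tau')\le\gamma(\tau')\tau'$. This holds because the left-hand side can be positive only when $\tau$ lies between $0$ and $\tau'$. Together with \eqref{eq:split}, it gives
\[
-g[U]\dt w\le\gamma(\dt\Psi)\dt\Psi+\big(Q|w|+C_g|\dt w|+Q|\Psi|+C_g|\dt\Psi|\big)|\dt w| .
\]

\emph{Step 3: Conclusion.} Set
\[
\mu_k=\int_{E_k}\gamma(\dt\Psi)\dt\Psi,\qquad
\rho_k(t)=\big\||h_k|+\mathbf 1_{E_k}(Q|\Psi|+C_g|\dt\Psi|)\big\|_H .
\]
These quantities do not depend on $U$. By dominated convergence, $\mu_k\to0$ and $\|\rho_k\|_{L^1(0,T)}\to0$. Since $\|\dt w\|\le1+\HH_w$, inequality \eqref{eq:rel} yields
\[
\HH_w(t)\le\mu_k+\|\rho_k\|_{L^1}+C\int_0^t(1+m_Q+\rho_k)\HH_w .
\]
By Gronwall's inequality, $\|w\|_\E^2\le C(\mu_k+\|\rho_k\|_{L^1})$ with $C$ independent of $k$ and $U$. We take $\varphi=\varphi_k$ with $k$ large.
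\end{proof}

\subsection{Uniqueness of the nonlinearity}

In the rest of this section, $r$ and $s$ are not both integers.

\begin{lemma}\label{lem:same}
Suppose that $g_1,g_2\in\mathcal G$ give the same measurement at $\varphi$, with solutions $u_1,u_2$. Then $u_1=u_2=:u$, and $g_1[u]=g_2[u]$ a.e. in $\Omega_T$.
\end{lemma}

\begin{proof}
The difference $v=u_1-u_2$ belongs to $X_0$, so its zero extension belongs to $H^1(-1,T;H)$. Hence $Pv\in L^2(-1,T;H^{-2s}(\R^n))$, and $Pv=0$ in $W_2\times(-1,T)$. Theorem~\ref{thm:ucp}(a) gives $v=0$. Now subtract the two equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $Z\Subset\Omega_T$ be open. Choose $T'<T$ and $\zeta\in C_c^\infty(\Omega_{T'})$ with $\zeta=1$ on $Z$. For rational $\sigma,\tau$, put $\Psi=(\sigma+\tau t)\zeta$. Apply Theorem~\ref{thm:nlrunge} to $g_1$ and $W_1$ on $(0,T')$, with $\eps=1/k$, and extend the controls to functions $\varphi_k\in C_c^\infty((W_1)_T)$.

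Let $u_k$ be the common solution given by Lemma~\ref{lem:same} for $\varphi_k$. Its restriction to $(0,T')$ is a solution on that interval. Along a subsequence, we therefore have $(u_k,\dt u_k)\to(\sigma+\tau t,\tau)$ a.e. in $Z$. Passing to the limit in $g_1[u_k]=g_2[u_k]$ gives
\[
g_1(x,t,\sigma+\tau t,\tau)=g_2(x,t,\sigma+\tau t,\tau)\qquad\text{for a.e. }(x,t)\in Z .
\]
One null set serves for all rational pairs. For each $t$, the points $(\sigma+\tau t,\tau)$ are dense in $\R^2$. Continuity in the last two variables and an exhaustion of $\Omega_T$ finish the proof.
\end{proof}

\subsection{Small amplitudes and single measurements}\label{sec:power}

Let $z_\varphi=-S_0(P\varphi|_{\Omega_T})$, and let $Z_\varphi\subset\Omega_T$ be the set where $\dt z_\varphi=0$. Fix a ball $B\Subset W_1$, and let $\mathcal C$ be the Fr\'echet space of smooth functions on $\R^{n+1}$ supported in $\overline B\times[0,T]$.

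\begin{lemma}\label{lem:generic}
For each $k\in\N$, the set $\mathcal C_k=\{\varphi\in\mathcal C:|Z_\varphi|<1/k\}$ is open and dense in $\mathcal C$, and it meets $C_c^\infty(B_T)$.
\end{lemma}

\begin{proof}
The measure of the zero set is upper semicontinuous under convergence in $L^2(\Omega_T)$, so $\mathcal C_k$ is open. Choose $\psi\in C_c^\infty(\Omega)$ with $T|\Omega\cap\{\psi=0\}|<1/k$. Approximating $t\psi(x)$ in $X_0$ by Theorem~\ref{thm:runge}, we find $\varphi_1\in\mathcal C_k\cap C_c^\infty(B_T)$. For any $\varphi_0\in\mathcal C$, the sets $Z_{\varphi_0+\lambda\varphi_1}\setminus Z_{\varphi_1}$, $\lambda\in\R$, are pairwise disjoint. All but countably many of them are null, and for those $\lambda$ we have $\varphi_0+\lambda\varphi_1\in\mathcal C_k$.
\end{proof}

By Baire's theorem, $\bigcap_k\mathcal C_k$ is dense in $\mathcal C$. We let $\varphi_*$ be any of its elements, so that $|Z_{\varphi_*}|=0$.

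\begin{proof}[Proof of Theorem~\ref{thm:power}]
\emph{Parts (i) and (ii).} Put $E=\{a_1\ne a_2\}$ if $p_1=p_2$, and $E=\{a_1+a_2>0\}$ otherwise. We must show that $|E|=0$. Suppose that the measurements at $\delta_k\varphi$ are the same. By Lemma~\ref{lem:generic}, it is enough to prove that $E\subset Z_\varphi$ up to a null set.

Write the common solutions from Lemma~\ref{lem:same} as $u_k=\delta_k(\varphi+z_k)$. With $p=p_1$ and $\lambda_k=\delta_k^{p-2}\to0$, we have
\[
Lz_k+\lambda_ka_1|\dt z_k|^{p-2}\dt z_k=-P\varphi,\qquad
\|z_k\|_\E^2+\lambda_k\int_{\Omega_T}a_1|\dt z_k|^p\le C,
\]
where the bound follows from \eqref{eq:energy}. By H\"older's inequality, the nonlinear term has $L^1$ norm at most $C(\lambda_k\|a_1\|_{L^1})^{1/p}$, which tends to zero. By the uniqueness in Proposition~\ref{prop:lin}, $\dt z_k\rightharpoonup\dt z_\varphi$ in $L^2(\Omega_T)$.

Along a subsequence, $\dt u_k=\delta_k\dt z_k\to0$ a.e. in $\Omega_T$. At each point of $E$, the value $\tau=0$ is an isolated zero of $g_1-g_2$. Since $g_1[u_k]=g_2[u_k]$, at almost every point of $E$ we have $\dt z_k=0$ for all large $k$. Weak and pointwise limits agree, so $\dt z_\varphi=0$ a.e. on $E$.

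\emph{Part (iii).} Suppose that $a_1\ne a_2$ throughout an open cylinder $O\times I\subset\Omega_T$. By Lemma~\ref{lem:same}, $v=\dt u$ vanishes there. The equation then gives $Pu=0$, and hence $Pv=0$, in $O\times I$. Apply Theorem~\ref{thm:ucp}(b)--(d) with $K=(\overline\Omega\setminus O)\cup\supp\psi$. We find that either $\dt v=0$ or $\dt^2v=\kappa^2\Delta v$ in $\R^n\times I$, with $\kappa\ne0$. In $\Omega_e$ we have $v=\eta'\psi$. The first alternative makes $\eta$ affine on $I$. The second, at a time where $\eta'\ne0$, makes $\psi$ a compactly supported eigenfunction of $\Delta$ on $\R^n$. Both are impossible.
\end{proof}

\appendix
\section{A support theorem for outgoing waves}\label{sec:app}

Write $\Box=\dt^2-\Delta$. Besides (H), we use the following form of Holmgren's theorem.
\begin{enumerate}
\item[(H$'$)] Let $\Box v=0$ in $\R^{n+1}$ and $S=\supp v$. Suppose that $h$ is real-valued and real-analytic near $p\in S$, that $h|_S$ has a local maximum at $p$, and that $dh(p)=(\xi,\tau)\ne0$. Then $|\xi|=|\tau|$, and $S$ contains the line $p+\R(-\xi,\tau)$.
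\end{enumerate}
Indeed, $(p,dh(p))$ lies in the analytic wave front set of $v$. That set is contained in the characteristic set and is invariant under the bicharacteristic flow \cite[Theorems~8.5.6, 8.6.1 and 8.6.13]{Ho}.

\begin{lemma}\label{lem:support}
Let $n\ge3$ and $\Theta>0$. Let $\U,\U_\infty\subset\R^n$ be nonempty open sets, where $\U_\infty$ is connected and has bounded complement. Suppose that $\Box v=0$ in $\R^{n+1}$, that $\|v(t)\|\le C(1+|t|)$, and that $v$ vanishes on $\U\times(0,\infty)$ and on $\U_\infty\times(0,\Theta)$. If
\begin{equation}\label{eq:thin}
\dist(z,\U_\infty)-\sup_{x\in\U}|z-x|\le\Theta\qquad\text{for all }z\in\R^n,
\end{equation}
then $v=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to $\dist(\U,\U_\infty)\ge\Theta$.} Call $x$ \emph{silent} if $v=0$ on $B(x,\eps)\times(0,\infty)$ for some $\eps>0$. In that case (H) gives $v=0$ on $\{t>0,\ |z-x|<t+\eps\}$. Hence every $y\in\U_\infty$ with $|x-y|<\Theta$ is also silent. If $\dist(\U,\U_\infty)<\Theta$, then by connectedness every point of $\U_\infty$ is silent. It follows that $v(t)=0$ for large $t$, so $v=0$. We may thus assume that $\dist(\U,\U_\infty)\ge\Theta$. In particular, $\U$ is bounded.

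\emph{Step 2: The support in the distant past.} Fix $x\in\U$. By finite speed of propagation, $S=\supp v\subset\{|z-x|\le R+|t|\}$ for some $R>0$. We claim that
\begin{equation}\label{eq:past}
|z-x|\le\max\{-t,R+t\}\qquad\text{on }S .
\end{equation}
Let $(z_0,t_0)\in S$. We may assume that $z_0\ne x$. The function $|z-x|-k(t-t_0)^2$ attains its maximum over $S$ at a point $(z_k,t_k)$. We have $|z_k-x|\ge|z_0-x|$, and $t_k\to t_0$ as $k\to\infty$. Put $e=(z_k-x)/|z_k-x|$. By (H$'$), $S$ contains one of the lines $\lambda\mapsto(z_k\pm\lambda e,t_k+\lambda)$. For the minus sign, the line passes through $(x,t_k+|z_k-x|)$, so $|z_k-x|\le-t_k$. For the plus sign, letting $\lambda\to\infty$ gives $|z_k-x|\le R+t_k$. This proves \eqref{eq:past}.

\emph{Step 3: Enlarging the zero set.} For $y\in\U_\infty$, put
\[
a=t+|z-x|,\qquad b_y=\Theta-t-|z-y|,\qquad D_y=\{a>0,\ b_y>0\}.
\]
We show that $S\cap D_y=\emptyset$. By \eqref{eq:past}, the set $S\cap\{a>0,\ t<\Theta\}$ is bounded, so this holds for large $|y|$. By connectedness, it suffices to pass from $y'$ to $y$ when $|y-y'|<\Theta/2$.

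Suppose that $S\cap D_{y'}$ is empty but $S\cap D_y$ is not. Then $ab_y$ attains a positive maximum over $S\cap D_y$, at a point $(z,t)$. At this point $b_{y'}\le0$, so $0<b_y<\Theta/2$. We have $z\ne x$, since otherwise $t=a>0$. We also have $z\ne y$, since otherwise $t=\Theta-b_y\in(0,\Theta)$. Let $e$ and $e'$ be the unit vectors along $z-x$ and $z-y$. Then
\[
d(ab_y)=(b_ye-ae',\ b_y-a).
\]
By (H$'$), this covector is zero or characteristic. In both cases $|b_ye-ae'|=|b_y-a|$, which forces $e=e'$. Consequently $a+b_y=\Theta\pm|x-y|$, and Step 1 excludes the minus sign. So $a>b_y$, and $d(ab_y)$ is a nonzero multiple of $(e,1)$. By (H$'$), $S$ contains the point $(x,a)$. This is impossible because $a>0$.

Taking the union over $x\in\U$ and $y\in\U_\infty$, we obtain $v=0$ on $\{\alpha(z)<t<\beta(z)\}$, where
\[
\alpha(z)=-\sup_{x\in\U}|z-x|,\qquad\beta(z)=\Theta-\dist(z,\U_\infty).
\]
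Both functions are $1$-Lipschitz, $\beta$ is bounded, and $\alpha(z)\to-\infty$ as $|z|\to\infty$. By \eqref{eq:thin}, $\alpha\le\beta$.

\emph{Step 4: The contact set.} We show that the compact set $\Sigma=\{t=\alpha(z)=\beta(z)\}$ is contained in one light ray. Let $(z_j,-R_j)\in\Sigma$ for $j=1,2$, and put
\[
\bar z=\frac{z_1+z_2}2,\qquad\bar R=\frac{R_1+R_2}2,\qquad\mu=\frac{|z_1-z_2|^2-(R_1-R_2)^2}4\ge0 .
\]
For $x\in\U$ and $y\in\U_\infty$ we have $|x-z_j|\le R_j$ and $|y-z_j|\ge R_j+\Theta$. The parallelogram identity gives
\[
|x-\bar z|^2\le\bar R^2-\mu,\qquad|y-\bar z|^2\ge(\bar R+\Theta)^2-\mu .
\]
If $\mu>0$, then $\sqrt{(\bar R+\Theta)^2-\mu}-\sqrt{\bar R^2-\mu}>\Theta$, which contradicts \eqref{eq:thin}. Hence $|z_1-z_2|=|R_1-R_2|$ for any two points of $\Sigma$. The equality case of the triangle inequality proves the claim.

\emph{Step 5: Conclusion.} The function $\omega=\beta-\min\{1,(\beta-\alpha)/2\}$ is bounded and continuous. By Step 3, its graph meets $S$ only in $\Sigma$. Hence $v_+=v\mathbf 1_{\{t>\omega(z)\}}$ satisfies $\supp\Box v_+\subset\Sigma$. After a translation and a spatial rotation, $\Sigma$ lies on the line $\{(te_1,t):t\in\R\}$.

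Put $w=e^{-t}v_+\in L^2(\R^{n+1})$ and $f=e^{-t}\Box v_+$. Use the Fourier variables $\lambda_\pm=\tau\pm\xi_1$ and $\xi'\in\R^{n-1}$. Then
\[
\widehat f=-m\,\widehat w,\qquad m=(\lambda_+-i)(\lambda_--i)-|\xi'|^2 .
\]
Since $f$ is compactly supported on the line, $\widehat f$ is a polynomial in $(\lambda_-,\xi')$ for each fixed $\lambda_+$. For a.e. $\lambda_+$, the quotient $\widehat f/m$ is square integrable in $(\lambda_-,\xi')$. As $m$ has degree one in $\lambda_-$, the polynomial cannot depend on $\lambda_-$. Moreover,
\[
\int_\R|m|^{-2}\,d\lambda_-=\frac\pi{1+\lambda_+^2+|\xi'|^2}.
\]
Because $n-1\ge2$, no nonzero polynomial in $\xi'$ is square integrable against this weight. Thus $\widehat f=0$, and so $w=0$. It follows that $v(t)=0$ for large $t$, and hence $v=0$.
\end{proof}

\end{document}
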